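\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\ee}{{\bm e}}
\newcommand{\pp}{{\bm p}}
\newcommand{\f}{{\bm f}}
\newcommand{\g}{{\bm g}}
\newcommand{\F}{{\bm F}}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A necessary and sufficient condition for Schauder estimates]{A necessary and sufficient condition for Schauder estimates for parabolic equations and systems with unbounded drift}
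\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second-order parabolic equations and systems in $\Rd$ with a continuous drift on which no growth or dissipativity assumption is made. When the other coefficients are bounded and H\"older continuous, we prove that global Schauder estimates for the Cauchy problem hold if and only if the flow of the drift has bounded first differences and third differences of order $(|h|^2+t)^{1+\alpha/2}$. The condition is the same for the Laplacian and for all strongly parabolic systems coupled up to the second order. We extend the characterization to unbounded matrix potentials and to a class of unbounded diffusions. Dissipativity turns out to be neither necessary nor sufficient: the estimates fail for the gradient flow of a convex polynomial in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Global Schauder estimates for the Cauchy problem
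\begin{equation}\label{cp}
\left\{\begin{array}{ll}
D_t\uu=\A\uu+\g &\text{in }(s,T]\times\Rd,\\[1mm]
\uu(s,\cdot)=\f &\text{in }\Rd,
\end{array}\right.
\end{equation}
where $\A$ is a second-order elliptic operator, are inequalities of the form
\begin{equation}\label{sch}
\sup_{t\in[s,T]}\|\uu(t,\cdot)\|_{C^{2+\alpha}_b}\le c\Big(\|\f\|_{C^{2+\alpha}_b}+\sup_{t\in[s,T]}\|\g(t,\cdot)\|_{C^\alpha_b}\Big),\qquad\alpha\in(0,1).
\end{equation}
They are the usual starting point for nonlinear problems, and they are classical for equations and systems with bounded H\"older continuous coefficients (see \cite{Ei}). The Kolmogorov equations of stochastic analysis, however, usually have an unbounded drift, and then \eqref{sch} may fail.

For a single equation, sufficient conditions have been sought since Da Prato and Lunardi \cite{DL} treated linear drifts. Two main classes are known. In the first one \cite{BL,Ce,Lo,Lu}, the drift is smooth and dissipative, and its second and third derivatives are dominated by the rate of dissipation. The proofs use the Bernstein method or stochastic calculus. In the second one, due to Krylov and Priola \cite{KP}, the H\"older seminorms of the drift on unit balls are bounded, so that the growth is at most linear. Without such structure, the available estimates have constants which grow with the local size of the coefficients (see \cite{XXZ}).

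Less is known about systems. Weakly coupled ones are studied in \cite{AL}. Systems with a scalar principal part and first-order coupling were solved in spaces of bounded functions in \cite{AALT}, and Angiuli, Ferrari and Lorenzi \cite{AFL} proved \eqref{sch} for them, for coefficients of class $C^{3+\alpha}_{\rm loc}$ satisfying conditions of the first type. These arguments rest on the maximum principle, which is lost when the second-order terms are coupled.

In this paper we determine exactly the drifts for which \eqref{sch} holds. We deal with the operators
\begin{equation}\label{op}
\A\ww=\sum_{i,j=1}^dQ_{ij}D_{ij}\ww+\sum_{j=1}^d(b_jI_m+\widehat B_j)D_j\ww+C\ww ,
\end{equation}
acting on $\R^m$-valued functions. Here $Q_{ij}$, $\widehat B_j$ and $C$ are $m\times m$ matrices, the principal part satisfies the Legendre--Hadamard condition, and $b=(b_1,\dots,b_d)$ is the drift. To describe the result in its simplest case, let $Q_{ij}$, $\widehat B_j$, $C$ belong to $C^\alpha_b(\Rd)$, let $b$ be any locally Lipschitz continuous vector field, and let $\Phi_t$ be the flow of $\dot x=b(x)$. We prove that \emph{problem \eqref{cp} is solvable with the estimate \eqref{sch} if and only if $\Phi_t$ is defined on $\Rd$ for all $t\ge0$ and there is $K\ge1$ such that}
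\begin{equation}\label{flow}
\begin{aligned}
|\Phi_t(x+h)-\Phi_t(x)|&\le K,\\
|\Phi_t(x+3h)-3\Phi_t(x+2h)+3\Phi_t(x+h)-\Phi_t(x)|&\le K(|h|^2+t)^{1+\frac\alpha2}
\end{aligned}
\end{equation}
\emph{for all $x\in\Rd$, $|h|\le1/K$ and $0\le t\le1/K$.} As far as we know, both implications are new even for the scalar operator $\Delta+\langle b,\nabla\rangle$.

Condition \eqref{flow} does not involve the diffusion. Hence every Schauder theorem for the Cauchy problem for $\Delta+\langle b,\nabla\rangle$ is also true for all the above systems with drift $b$, although they have no maximum principle. Moreover, \eqref{sch} holds for all data as soon as the solutions with initial data $1$, $\sin x_j$ and $\cos x_j$ stay bounded in $C_b^{2+\alpha}$. The full statement is Theorem \ref{main}. It allows time-dependent coefficients, drifts which are only continuous, and matrix potentials of arbitrary growth, for which a second condition of the same kind appears. Corollary \ref{unb} covers unbounded diffusions whose eigenvalues are comparable.

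Some operators of \cite{AFL} fall outside our setting. These are the ones whose diffusion has eigenvalues of different growth, and the ones in which the potential compensates for a strongly expanding drift or for a first-order coupling larger than the diffusion. We do not consider the case $\alpha=0$ or $L^p$-estimates.

Following a trajectory of the drift is an idea used in \cite{CHM,KP}, and Lagrangian coordinates were used for Lipschitz continuous drifts in \cite{Dan,Hm}. The new difficulty is that \eqref{flow} gives no control of $\Phi_t^{-1}$ and does not make $\Phi_t$ close to a translation for small $t$. The flow may rotate a unit ball, or almost collapse it, in an arbitrarily short time. For this reason we never invert the flow. We show that at small scales, and modulo quadratic polynomials as in Campanato's method, the evolution is close to a product of convolutions and of possibly singular linear substitutions. Any such product has a Gaussian-type kernel adapted to a single covariance matrix, and this yields a uniform gain of regularity. Solutions are then constructed by a splitting scheme.

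The plan is the following. Section \ref{s2} contains the assumptions and the construction of smooth approximations of the flow. The a priori estimates are proved in Section \ref{s3}. In Section \ref{s4} we prove the characterization and deduce elliptic estimates. Section \ref{s5} gives examples, and the Appendix contains a kernel estimate.

\smallskip
{\bf General notation.} We fix $T>0$ and $\alpha\in(0,1)$, and we set $\theta=2+\alpha$. Matrices carry the operator norm, and $J^*$ is the transpose of $J$. The open ball with centre $x$ and radius $r$ is $B(x,r)$, and $B=B(0,1)$. For a list $z_0,\dots,z_3$ we write $\Delta^3(z_k)=z_3-3z_2+3z_1-z_0$, and we set $\Delta^3_hv(x)=\Delta^3(v(x+kh))$. Differences and the symbols $D$, $D^2$, $D^3$ refer to the spatial variables. We often write $\uu(t)$ for $\uu(t,\cdot)$.

\smallskip
{\bf Function spaces.} For $\beta\ge0$, $\|\cdot\|_{\beta,\Omega}$ is the usual norm of $C^\beta_b(\Omega)$. We omit the target space, and we omit $\Omega$ when $\Omega=\Rd$. The space $C^{0,\beta}_b$ consists of the continuous functions $\g$ on $[s,T]\times\Rd$ such that $\sup_t\|\g(t)\|_\beta<\infty$.

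\section{Assumptions and preliminaries}\label{s2}

The following hypotheses are in force throughout.

\begin{hyp}\label{base}
The coefficients in \eqref{op} are real and continuous on $[0,T]\times\Rd$, and $Q_{ij}=Q_{ji}$. There are a constant $\kappa\ge1$ and a continuous function $q\ge1$ such that, for all $(t,x)\in[0,T]\times\Rd$, $\xi\in\Rd$ and $\eta\in\R^m$,
\begin{enumerate}[\rm(i)]
\item $q(t,y)\le\kappa q(t,x)$ if $|x-y|\le1$;
\item the norms of $Q_{ij}(t)$ and $\widehat B_j(t)$ in $C_b^\alpha(B(x,1))$ do not exceed $\kappa q(t,x)$;
\item $\sum_{i,j}\xi_i\xi_j\langle Q_{ij}(t,x)\eta,\eta\rangle\ge\kappa^{-1}q(t,x)|\xi|^2|\eta|^2$;
\item $\langle C(t,x)\eta,\eta\rangle\le0$.
\end{enumerate}
Moreover, either $q\equiv1$, or $q$ and the coefficients are independent of $t$.
\end{hyp}

The case $q\equiv1$ is that of a bounded diffusion. A bound $\langle C\eta,\eta\rangle\le\omega|\eta|^2$ reduces to (iv) on replacing $\uu$ with $e^{-\omega t}\uu$. Nothing except continuity is required of $b$.

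A \emph{solution} of \eqref{cp} will be a bounded function $\uu\in C([s,T]\times\Rd)\cap C^{1,2}((s,T]\times\Rd)$ which satisfies \eqref{cp} pointwise and is such that $\sup_t\|\uu(t)\|_{\theta,B(0,r)}<\infty$ for each $r>0$. The last requirement is the local regularity given by the classical theory when $b$ and $C$ are locally $\alpha$-H\"older continuous. No uniformity in $r$ is assumed.

A \emph{characteristic} is a solution of $X'(\tau)=-b(\tau,X(\tau))$ on a subinterval of $[0,T]$. Several characteristics may pass through one point. For $\sigma\le\tau$ we define $M_X(\tau,\sigma)$ and $\ell_X(\sigma,\tau)$ by
\[
D_\tau M_X(\tau,\sigma)=C(\tau,X(\tau))M_X(\tau,\sigma),\quad M_X(\sigma,\sigma)=I_m,\qquad
\ell_X(\sigma,\tau)=\int_\sigma^\tau q(r,X(r))\,dr .
\]
Then $|M_X(\tau,\sigma)|\le1$, and $\ell_X(\sigma,\tau)=\tau-\sigma$ if $q\equiv1$. By the chain rule, a solution of \eqref{cp} satisfies
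\begin{equation}\label{duh}
\uu(\tau,X(\tau))=M_X(\tau,\sigma)\uu(\sigma,X(\sigma))+\int_\sigma^\tau M_X(\tau,r)\F(r,X(r))\,dr,
\end{equation}
where
\begin{equation}\label{F}
\F=\sum_{i,j}Q_{ij}D_{ij}\uu+\sum_j\widehat B_jD_j\uu+\g .
\end{equation}

\begin{defn}\label{DP}
Condition (D) holds if there is $K\ge1$ such that the following is true for every characteristic $X_0$ on an interval $[\sigma,\tau]$ with $\ell:=\ell_{X_0}(\sigma,\tau)\le1/K$, and for every $|h|\le1/K$.
\begin{enumerate}
\item[(D1)] If $X_1$ is a characteristic on $[\sigma,\tau]$ with $X_1(\tau)=X_0(\tau)+h$, then $|X_1(\sigma)-X_0(\sigma)|\le K$.
\item[(D2)] If $X_1,X_2,X_3$ are characteristics on $[\sigma,\tau]$ with $X_k(\tau)=X_0(\tau)+kh$, then
\[
|\Delta^3(X_k(\sigma))|\le K(|h|^2+\ell)^{\theta/2}.
\]
\end{enumerate}
Condition (P) holds if, for some $K\ge1$ and in the situation of (D2),
\[
|\Delta^3(M_{X_k}(\tau,\sigma))|\le K(|h|^2+\ell)^{\theta/2}.
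\]
\end{defn}

Both conditions become weaker as $K$ increases, so we use one constant for the two. If $b$ is autonomous and locally Lipschitz continuous, then $X(\sigma)=\Phi_{\tau-\sigma}(X(\tau))$. By the next lemma, (D) with $q\equiv1$ is then the condition stated in the Introduction.

\begin{lem}\label{noexp}
Assume {\rm(D)}. A characteristic $X$ on $(s_*,t]$ with $\ell_X(s_*,t)<\infty$ is bounded, and hence it extends to $[s_*,t]$.
\end{lem}

\begin{proof}
Choose $t'\in(s_*,t)$ with $\ell_X(s_*,t')\le1/K$. In the autonomous case, $X(\cdot+\eps)$ is a characteristic on $[s_*,t']$, whose value at $t'$ is within $1/K$ of $X(t')$ for small $\eps>0$. So $X$ is bounded by (D1).

Let $q\equiv1$. By Peano's theorem there is a characteristic $Z$ on $[s_*,t']$, if $t'$ is close to $s_*$. By (D1), every characteristic passing within $1/K$ of $Z(t')$ at time $t'$ stays bounded down to time $s_*$. Repeating this argument finitely many times, we reach the point $X(t')$.
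\end{proof}

\subsection{Approximation results}

We use two classical facts about a bounded continuous function $v$. First, if $\Omega$ is a ball or $\Rd$, then
\begin{equation}\label{equiv}
\|v\|_{\theta,\Omega}\simeq\|v\|_{0,\Omega}+\sup\big\{|h|^{-\theta}|\Delta_h^3v(x)|:\ x,x+3h\in\Omega,\ 0<|h|\le1\big\}
\end{equation}
(see \cite[Chapters 2 and 3]{Tr}). Second, Whitney's inequality \cite{Br} gives, for each ball $\Omega$, a polynomial $p$ of degree at most two such that
\begin{equation}\label{whit}
\|v-p\|_{0,\Omega}\le c(d)\sup\{|\Delta^3_hv(x)|:\ x,x+3h\in\Omega\}.
\end{equation}
Fix $\chi_0\in C_c^\infty(B)$ with integral one, and set
\[
S_r\varphi(x)=\int_B\big(3\varphi(x+rz)-3\varphi(x+2rz)+\varphi(x+3rz)\big)\chi_0(z)\,dz .
\]

\begin{lem}\label{appr}
Let $R,\rho\in(0,1]$. Let $\varphi$ be a Borel function on $B(0,4R)$ such that $|\varphi|\le A$ and $|\Delta^3_h\varphi(x)|\le A(|h|+\rho)^\theta$ whenever $x,x+3h\in B(0,4R)$. Then $\psi=S_{R\rho/10}\varphi$ satisfies $\|\psi\|_{\theta,B(0,R)}\le cA$ and $|\psi-\varphi|\le cA\rho^\theta$ on $B(0,R)$, where $c=c(d,\alpha,R)$.
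\end{lem}

\begin{proof}
Put $r=R\rho/10$. On $B(0,3R)$ the function $\psi$ is smooth and $\psi-\varphi=\int_B\Delta^3_{rz}\varphi\,\chi_0(z)dz$. On that ball we thus have $|\psi-\varphi|\le cA\rho^\theta$ and $|\Delta_h^3\psi|\le cA(|h|+\rho)^\theta$.

Let $x\in B(0,R)$. Applying \eqref{whit} to $\psi$, we find a polynomial $p$ of degree at most two with $|\varphi-p|\le cA\rho^\theta$ on $B(x,3r)$. Hence $|D^3\psi(x)|=|D^3S_r(\varphi-p)(x)|\le cA\rho^{\theta-3}$. We use this bound for $|h|\le\rho$ and the previous one for $|h|>\rho$, and get $|\Delta^3_h\psi|\le cA|h|^\theta$ in $B(0,R)$. We conclude by \eqref{equiv}.
\end{proof}

\begin{pro}\label{smooth}
Assume {\rm(D)}, and set $\Lambda=\kappa^{K+1}$ and $\rho_0=(4K\Lambda)^{-1}$. There is $K_1=K_1(d,m,\alpha,\kappa,K)\ge1$ with the following properties. Let $X$ be a characteristic on $[\sigma,\tau]$ with $\ell=\ell_X(\sigma,\tau)\le\rho_0^2$, and let $\Omega=B(X(\tau),\rho_0)$.
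\begin{enumerate}[\rm(i)]
\item Every characteristic $Y$ with $|Y(\tau)-X(\tau)|\le4\rho_0$ extends to $[\sigma,\tau]$, and $\ell_Y(\sigma,\tau)\le\Lambda\ell$.
\item There is $\Psi_{\tau,\sigma}:\Omega\to\Rd$ such that $\|D\Psi_{\tau,\sigma}\|_{1+\alpha,\Omega}\le K_1$ and $|Y(\sigma)-\Psi_{\tau,\sigma}(Y(\tau))|\le K_1\ell^{\theta/2}$ for all characteristics with $Y(\tau)\in\Omega$. In particular,
\begin{equation}\label{lip}
|Y(\sigma)-X(\sigma)|\le 2K_1\big(|Y(\tau)-X(\tau)|+\ell^{\theta/2}\big).
\end{equation}
\item If {\rm(P)} holds too, there is a matrix-valued $N_{\tau,\sigma}$ such that $\|N_{\tau,\sigma}\|_{\theta,\Omega}\le K_1$ and $|M_Y(\tau,\sigma)-N_{\tau,\sigma}(Y(\tau))|\le K_1\ell^{\theta/2}$ for the same $Y$.
\end{enumerate}
These maps are Borel measurable in $\tau$. If $q\equiv1$, they do not depend on $X$, and {\rm(ii)} and {\rm(iii)} hold with $\Omega=\Rd$.
\end{pro}

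\begin{proof}
By (D1), $|Y-X|\le K$ as long as $Y$ exists in $[\sigma,\tau]$. Together with Peano's theorem and Hypothesis \ref{base}(i), this gives (i).

For $x\in B(X(\tau),4\rho_0)$, let $\varphi(x)$ be the entrywise maximum of $(Y(\sigma),M_Y(\tau,\sigma))$ over the characteristics with $Y(\tau)=x$. By the Arzel\`a--Ascoli theorem each maximum is attained and is upper semicontinuous in $(\tau,x)$. By (i), (D2) and (P), we have $|\Delta_h^3\varphi|\le c(|h|+\sqrt\ell)^\theta$. The same conditions with $h=0$ and $X_1=X_2$ show that $(Y(\sigma),M_Y(\tau,\sigma))$ differs from $\varphi(Y(\tau))$ by at most $c\ell^{\theta/2}$, for every $Y$.

We set $(\Psi_{\tau,\sigma},N_{\tau,\sigma})=S_{\rho_0\sqrt\ell/10}\varphi$ and apply Lemma \ref{appr} to $\varphi-(X(\sigma),0)$. Condition (P) is used only for the second component. If $q\equiv1$, this formula does not involve $X$, and by Lemma \ref{noexp} the point $X(\tau)$ is arbitrary.
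\end{proof}

\section{Pointwise estimates along the characteristics}\label{s3}

We prove the basic estimate in a frame which follows one characteristic. It will also be applied to a splitting scheme, so we allow jumps.

\begin{defn}\label{reg}
Let $0<t-s\le1$. A \emph{path} is a piecewise continuous curve $Y:[s,t_Y]\to\Rd$, $t_Y\le t$, together with matrices $M_Y(\tau,\sigma)$, $s\le\sigma\le\tau\le t_Y$. These are the evolution operators of an equation $v'=C_Y(\tau)v$ in which, at finitely many times, $v$ is also multiplied by a matrix of norm at most one. Here $C_Y$ is continuous, $\langle C_Y\eta,\eta\rangle\le0$, and $M_Y(\tau,\sigma)$ includes the jumps in $(\sigma,\tau]$. A family of paths is \emph{$K$-regular} if the following holds.
\begin{enumerate}[\rm(i)]
\item It contains the zero curve on $[s,t]$, with matrices $M_0$. For all $\tau\in[s,t]$ and $y\in B$, it contains a path with $Y(\tau)=y$.
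\item For $s\le\sigma\le\tau\le t$ there are maps $\Psi_{\tau,\sigma}$ and $N_{\tau,\sigma}$, Borel in $\tau$ and of norm at most $K$ in $C_b^\theta(B)$, such that every path with $Y(\tau)\in B$ satisfies
\[
|Y(\sigma)-\Psi_{\tau,\sigma}(Y(\tau))|+|M_Y(\tau,\sigma)-N_{\tau,\sigma}(Y(\tau))|\le K(\tau-\sigma)^{\theta/2}.
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{core}
Fix a $K$-regular family and Borel functions $Q_{ij}$, $\widehat B_j$, $\g$, $\uu$ on $[s,t]\times B$. Assume that $Q_{ij}(\tau)$ and $\widehat B_j(\tau)$ have norm at most $K$ in $C^\alpha_b(B)$, that $\sum\xi_i\xi_j\langle Q_{ij}\eta,\eta\rangle\ge K^{-1}|\xi|^2|\eta|^2$, and that
\[
H:=\sup_\tau\|\uu(\tau)\|_{\theta,B}<\infty .
\]
Assume that \eqref{duh}, with $\F$ given by \eqref{F}, holds along each path as long as it stays in $B$. Then, for all $\eps>0$ and $|h|\le1/4$,
\begin{equation}\label{coreest}
|\Delta_h^3\uu(t,0)|\le|h|^\theta\Big(\eps H+c_\eps\big(\|\uu\|_\infty+\sup_\tau\|\g(\tau)\|_{\alpha,B}+H_0\big)\Big).
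\end{equation}
Here $H_0=0$ if $t-s=1$, $H_0=\|\uu(s)\|_{\theta,B}$ otherwise, and $c_\eps$ depends only on $\eps,d,m,\alpha,K$.
\end{thm}

\begin{proof}
The constants $c$, and those implied by $O(\cdot)$, depend only on $d,m,\alpha,K$. We include $\sum_j\widehat B_jD_j\uu$ in $\g$ and set
\[
E=\sup_\tau\big(\|\uu(\tau)\|_{2,B}+\|\g(\tau)\|_{\alpha,B}\big).
\]
By interpolation, it is enough to prove \eqref{coreest} with $c_\eps(E+H_0)$ as its last term.

Applying Definition \ref{reg}(ii) to the zero path and subtracting constants, we may assume that $\Psi_{\tau,\sigma}(0)=0$ and $N_{\tau,\sigma}(0)=M_0(\tau,\sigma)$. We set $J(\tau,\sigma)=D\Psi_{\tau,\sigma}(0)$. We also set $\ww_\tau=\chi\uu(\tau)$, where $\chi\in C_c^\infty(B)$ equals one on $B(0,1/2)$. Then $\|\ww_\tau\|_\theta\le cH$ and $\|\ww_\tau\|_2\le cE$.

Let $L\ge1$, $n\in\mathbb N$ and $R_0\in(0,1)$ be parameters, to be chosen in this order, and let $R=L|h|$. If $R>R_0$, then $|\Delta_h^3\uu(t,0)|\le8E(L/R_0)^\theta|h|^\theta$. So we assume $0<R\le R_0$. We divide $[\max\{s,t-R^2\},t]$ into $n$ intervals of equal length $\delta\le R^2/n$, with endpoints $t_0<\dots<t_n=t$.

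If $t_0\le\sigma\le\tau\le t$, $Y(\tau)=y\in B$ and $\varrho=|y|+R$, then Definition \ref{reg}(ii) gives
\begin{equation}\label{lin}
|Y(\sigma)-J(\tau,\sigma)y|\le c\varrho^2,\qquad|Y(\sigma)|+|M_Y(\tau,\sigma)-M_0(\tau,\sigma)|\le c\varrho .
\end{equation}
Hence there is $a\in(0,1/8)$, depending only on $d,m,\alpha,K$, such that all the paths used in Steps 1 and 2 stay in $B(0,1/2)$ if $|y|\le a$ and $R\le a$. We require $R_0\le a$.

In Steps 1--3 we fix $l\in\{1,\dots,n\}$ and write
\[
\sigma=t_{l-1},\qquad\ww=\ww_\sigma,\qquad J_l=J(t_l,\sigma),\qquad M=M_0(t_l,\sigma).
\]
For $|y|\le a$ we choose a path $Y$ with $Y(t_l)=y$. The letter $\pp$ denotes polynomials in $y$ of degree at most two whose coefficients are $O(E)$.

\smallskip
\emph{Step 1: the transport term.} Let $\Psi=\Psi_{t_l,\sigma}$ and $N=N_{t_l,\sigma}$. Since $\Psi(y)-J_ly=O(|y|^2)$ and $N(y)-M=O(|y|)$, we have
\begin{align*}
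\ww(\Psi(y))-\ww(J_ly)&=D\ww(0)(\Psi(y)-J_ly)+O(E|y|^3),\\
(N(y)-M)\ww(\Psi(y))&=(N(y)-M)\big(\ww(0)+D\ww(0)J_ly\big)+O(E|y|^3).
\end{align*}
On the right-hand sides we replace $\Psi$ and $N$ with their second-order Taylor polynomials. Using Definition \ref{reg}(ii), we obtain
\begin{equation}\label{st1}
M_Y(t_l,\sigma)\ww(Y(\sigma))=M\ww(J_ly)+\pp(y)+O(E\varrho^\theta).
\end{equation}

\smallskip
\emph{Step 2: the Hessian along the path.} Fix $\tau\in[\sigma,t_l]$ and set $\vv=N_{\tau,\sigma}\,(\ww\circ\Psi_{\tau,\sigma})$. Then $\|\ww_\tau-\vv\|_{\theta,B}\le cH$. Let $z\in B(Y(\tau),\sqrt\delta)$, and let $Z$ be a path with $Z(\tau)=z$. By \eqref{duh},
\[
(\ww_\tau-\vv)(z)=\int_\sigma^\tau M_Z(\tau,r)\F(r,Z(r))\,dr+O(E\delta^{\theta/2}).
\]
We have $\|\F(r)\|_{\alpha,B}\le c(H+E)$, and Definition \ref{reg}(ii) gives $|Z(r)-Y(r)|+|M_Z(\tau,r)-M_Y(\tau,r)|\le c\sqrt\delta$. So the oscillation of $\ww_\tau-\vv$ on $B(Y(\tau),\sqrt\delta)$ is at most $c(H+E)\delta^{\theta/2}$. Interpolation on this ball yields
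\[
|D^2(\ww_\tau-\vv)(Y(\tau))|\le c(H+E)\delta^{\alpha/2}.
\]
By the chain rule,
\[
D_{ij}\vv=N_{\tau,\sigma}\,(D^2\ww\circ\Psi_{\tau,\sigma})[D_i\Psi_{\tau,\sigma},D_j\Psi_{\tau,\sigma}]+\bm r_{ij}^\tau,\qquad\|\bm r_{ij}^\tau\|_{\alpha,B}\le cE .
\]
We evaluate this identity at $Y(\tau)=O(\varrho)$. By \eqref{lin}, $\Psi_{\tau,\sigma}(Y(\tau))=Y(\sigma)+O(\delta^{\theta/2})=J_ly+O(\varrho^2)$. Therefore, with $(e_i)$ the canonical basis of $\Rd$,
\begin{equation}\label{hess}
\begin{aligned}
D_{ij}\ww_\tau(Y(\tau))={}&M_0(\tau,\sigma)D^2\ww(J_ly)[J(\tau,\sigma)e_i,J(\tau,\sigma)e_j]+\bm r^\tau_{ij}(0)\\
&+O(E\varrho^\alpha+H\varrho^{2\alpha}+H\delta^{\alpha/2}).
\end{aligned}
\end{equation}

For $\zeta\in\mathbb C^d$ define
\[
\mathfrak a(\tau,\zeta)=\sum_{i,j}Q_{ij}(\tau,0)(J(\tau,\sigma)^*\zeta)_i(J(\tau,\sigma)^*\zeta)_j+R^2\sum_i\zeta_i^2\,I_m .
\]
Let $\mathcal L$ be the second-order operator with constant coefficients whose symbol is
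\[
-\int_\sigma^{t_l}M_0(t_l,\tau)\mathfrak a(\tau,\xi)M_0(\tau,\sigma)\,d\tau .
\]
The term containing $R^2$ contributes $O(\delta R^2E)$ to $\mathcal L\ww$. In the integral in \eqref{duh} we replace $M_Y$ with $M_0$ and freeze $Q_{ij}$ and $\g$ at the origin, with an error $O(\delta E\varrho^\alpha)$. Then \eqref{st1} and \eqref{hess} give
\begin{equation}\label{st2}
\ww_{t_l}(y)=(M\ww+\mathcal L\ww)(J_ly)+\pp(y)+O(E\varrho^\theta+\delta H\varrho^{2\alpha}+H\delta^{\theta/2}),\qquad|y|\le a .
\end{equation}

\smallskip
\emph{Step 3: the model for one time step.} Let $U$ solve
\[
U(\tau,\zeta)=M_0(\tau,\sigma)-\int_\sigma^\tau M_0(\tau,r)\mathfrak a(r,\zeta)U(r,\zeta)\,dr,
\]
and set $U_l=U(t_l,\cdot)$, which is an entire function. Between the jumps we have $D_\tau U=(C_0-\mathfrak a)U$, and the jumps do not increase norms. By the Legendre--Hadamard condition and Young's inequality, the energy estimate for this equation gives
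\begin{equation}\label{gauss}
|U_l(\xi+i\eta)|\le e^{-c^{-1}\mathfrak s_l(\xi)+c\,\mathfrak s_l(\eta)},\qquad
\mathfrak s_l(\xi):=\int_\sigma^{t_l}\big(|J(\tau,\sigma)^*\xi|^2+R^2|\xi|^2\big)d\tau,
\end{equation}
for $\xi,\eta\in\Rd$. By Lemma \ref{ker}, $U_l$ is the Fourier transform of a kernel $k_l$ with $\int|k_l(z)||z|^\beta dz\le c\delta^{\beta/2}$ for $\beta\in[0,3]$.

Up to terms of order four at $\xi=0$, $U_l$ coincides with the symbol of $M+\mathcal L$. So convolution with $k_l$ acts as $M+\mathcal L$ on polynomials of degree at most two, and Taylor's formula gives $|k_l*\ww-M\ww-\mathcal L\ww|\le cH\delta^{\theta/2}$. We set $(G_l\vv)(y)=(k_l*\vv)(J_ly)$. From \eqref{st2} we deduce that
\begin{equation}\label{st3}
\ww_{t_l}=G_l\ww_{t_{l-1}}+\pp_l+\ee_l,\qquad|\ee_l(y)|\le c\,\Gamma\,(1+|y|/R)^3,
\end{equation}
where
\[
\Gamma=ER^\theta+\delta HR^{2\alpha}+H\delta^{\theta/2}.
\]
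We have proved the bound on $\ee_l$ for $|y|\le a$. It holds for $|y|>a$ as well, because there $|\ee_l(y)|\le cE(1+|y|^2)\le cE|y|^\theta$.

\smallskip
\emph{Step 4: products.} Using \eqref{lin} three times along a path with $|Y(\tau')|=R$, we get
\begin{equation}\label{coc}
|J(\tau',\sigma)-J(\tau,\sigma)J(\tau',\tau)|\le cR,\qquad t_0\le\sigma\le\tau\le\tau'\le t .
\end{equation}
Let $P_{l,j}=J_{l+1}\cdots J_j$ and $P_{l,l}=I_d$. If $R_0$ is small in terms of $n$, then \eqref{coc} implies $|P_{l,j}-J(t_j,t_l)|\le1$. Hence $|P_{l,j}|\le c$, \emph{with $c$ independent of $n$}. Estimate \eqref{coc} also gives $|J_j^*\xi|\le c(|J(\tau,t_{j-1})^*\xi|+R|\xi|)$ for $\tau\in[t_{j-1},t_j]$, so that
\begin{equation}\label{low}
\mathfrak s_j(\xi)\ge c^{-1}\delta|J_j^*\xi|^2 .
\end{equation}

For $0\le l<n$ we have $(G_n\cdots G_{l+1}\vv)(y)=(\mathcal K_l*\vv)(P_{l,n}y)$, where $\mathcal K_l$ has Fourier transform
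\[
U_n(P_{l,n-1}^*\xi)\cdots U_{l+2}(P_{l,l+1}^*\xi)\,U_{l+1}(\xi).
\]
There is no constant in front of the exponential in \eqref{gauss}. So this product satisfies the hypothesis of Lemma \ref{ker}, uniformly in $n$, with the matrix $\Sigma_l$ defined by
\[
\langle\Sigma_l\xi,\xi\rangle=\sum_{j=l+1}^n\mathfrak s_j(P_{l,j-1}^*\xi).
\]
The term $j=l+1$ makes $\Sigma_l$ positive definite, and $|\Sigma_l|\le cR^2$. Moreover, \eqref{low} and the identity $P_{0,n}=P_{0,j}P_{j,n}$ give
\begin{equation}\label{gain}
\langle\Sigma_0\xi,\xi\rangle\ge c^{-1}\delta\sum_{j=1}^n|P_{0,j}^*\xi|^2\ge c^{-1}(t-t_0)|P_{0,n}^*\xi|^2 .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} The operators $G_l$ preserve the polynomials of degree at most two, and $\Delta_h^3$ annihilates them. By \eqref{st3},
\[
\Delta_h^3\uu(t,0)=\Delta^3_v(\mathcal K_0*\ww_{t_0})(0)+\sum_{l=1}^n\Delta_h^3(G_n\cdots G_{l+1}\ee_l)(0),\qquad v:=P_{0,n}h .
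\]
By Lemma \ref{ker}, the sum is bounded by
\[
cn\Gamma\le cR^\theta(nE+HR^\alpha+Hn^{-\alpha/2}).
\]
If $t-t_0<R^2$, then $t_0=s$ and $t-s<1$, and the first term is bounded by $cH_0|h|^\theta$. If $t-t_0=R^2$, then $|\Sigma_0^{-1/2}v|\le c|h|/R$ by \eqref{gain}. Since $\partial_v\mathcal K_0$ has integral zero, the first term is then bounded by
\[
\|\partial_v\mathcal K_0*\partial_v^2\ww_{t_0}\|_\infty\le cH|h|^2\int_{\Rd}|\partial_v\mathcal K_0(z)||z|^\alpha dz\le cH|h|^3R^{\alpha-1}.
\]
Altogether,
\[
|\Delta^3_h\uu(t,0)|\le c|h|^\theta\Big(H\big(L^{\alpha-1}+L^\theta n^{-\alpha/2}+L^\theta R_0^\alpha\big)+L^\theta nE+H_0\Big).
\]
It remains to choose $L$ large, then $n$ large, and finally $R_0$ small.
\end{proof}

We now pass to a global estimate. No global bound on the derivatives of the solution is assumed.

\begin{thm}\label{apriori}
Assume {\rm(D)} and {\rm(P)}. If $\f\in C_b^\theta$ and $\g\in C_b^{0,\alpha}$, then every solution of \eqref{cp} satisfies
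\begin{equation}\label{ap}
\sup_t\|\uu(t)\|_\theta\le c\Big(\|\uu\|_\infty+\|\f\|_\theta+\sup_t\|\g(t)\|_\alpha\Big),\qquad c=c(d,m,\alpha,\kappa,K).
\end{equation}
If $q\equiv1$, then \eqref{sch} holds, with a constant which depends also on $T$.
\end{thm}

\begin{proof}
Let $\mathcal D$ be the quantity in brackets in \eqref{ap}, and set
\[
\mathfrak m(t,x)=\sup_{0<|h|\le1}|h|^{-\theta}|\Delta^3_h\uu(t,x)|.
\]
This function is bounded on bounded sets. By \eqref{equiv}, it suffices to show that $\mathfrak m\le c\mathcal D$.

Let $t>s$ and $0<\rho\le\rho_0$. Let $X$ be a characteristic with $X(t)=x$, continued backwards as far as possible. By Lemma \ref{noexp}, $X$ is defined on an interval $[s',t]\subset[s,t]$ such that either $\ell_X(s',t)=\rho^2$, or $\ell_X(s',t)<\rho^2$ and $s'=s$. We pass from $(\tau,z)$ to the variables
\[
\big(\rho^{-2}\ell_X(s',\tau),\ \rho^{-1}(z-X(\tau))\big).
\]
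By Proposition \ref{smooth}, the characteristics become a regular family, with a constant independent of $X$ and $\rho$. Identity \eqref{duh} is preserved, with $Q_{ij}$, $\widehat B_j$, $\g$ replaced by $Q_{ij}/\bar q$, $\rho\widehat B_j/\bar q$, $\rho^2\g/\bar q$, where $\bar q=q(\tau,X(\tau))$. So Theorem \ref{core} applies. We combine it with \eqref{equiv} on $B$, and with the trivial bound for $|h|>\rho/4$. For every $\eps>0$, this gives
\begin{equation}\label{loc}
\mathfrak m(t,x)\le\eps\sup\{\mathfrak m(\tau,z):\ \tau\in[s',t],\ |z-X(\tau)|<\rho\}+c_\eps\rho^{-\theta}\mathcal D .
\end{equation}
This inequality is obvious for $t=s$.

Let $\mu=2\Lambda$, $\eps=\mu^{-3}/2$ and $r_j=\rho_0\mu^{-j-1}$. Suppose that $\mathfrak m(t_0,x_0)>2c_\eps r_0^{-\theta}\mathcal D$ at some point. We apply \eqref{loc} repeatedly, with $\rho=r_j$. Since $\theta<3$, we obtain points $(t_j,x_j)$, with $t_{j+1}\le t_j$, and maximal backward characteristics $X_j$ through them, such that
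\[
\mathfrak m(t_{j+1},x_{j+1})>\mu^3\mathfrak m(t_j,x_j),\qquad\ell_{X_j}(t_{j+1},t_j)\le r_j^2,\qquad|x_{j+1}-X_j(t_{j+1})|<r_j .
\]
We reach a contradiction by showing that $(x_j)$ is bounded.

Fix $n$. We claim that, for $j\le n$, $X_j$ is defined on $[t_n,t_j]$ and $\ell_{X_j}(t_n,t_j)\le2r_j^2$. This is clear for $j=n$. If it holds for $j+1$, we apply Proposition \ref{smooth} on $[t_n,t_{j+1}]$ with $X=X_{j+1}$ and $Y=X_j$. It shows that $X_j$ reaches the time $t_n$, and that
\[
\ell_{X_j}(t_n,t_j)\le r_j^2+2\Lambda r_{j+1}^2\le2r_j^2,\qquad|X_j(t_n)-X_{j+1}(t_n)|\le cr_j .
\]
The claim follows, and summing over $j$ we get $|x_n-X_0(t_n)|\le c$. Since $\ell_{X_0}(t_n,t_0)\le2r_0^2$, the sequence $(X_0(t_n))$ is bounded by Lemma \ref{noexp}. This proves \eqref{ap}.

If $q\equiv1$, all characteristics reach the time $s$, and \eqref{duh} gives
\[
\|\uu(t)\|_0\le\|\f\|_0+c\int_s^t\big(\|\uu(\tau)\|_\theta+\|\g(\tau)\|_0\big)d\tau .
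\]
We bound $\|\uu(\tau)\|_\theta$ by \eqref{ap} on $[s,\tau]$. Gronwall's lemma then yields \eqref{sch}.
\end{proof}

\begin{cor}\label{der}
Assume {\rm(D)} and {\rm(P)}. If $\f\in C^\theta_b$ and $\g=0$, every solution of \eqref{cp} satisfies
\[
\|\uu(t)\|_\beta\le c(t-s)^{-\beta/2}\|\uu\|_\infty,\qquad t\in(s,T],\ \beta\in[0,\theta],
\]
with $c$ independent of $\f$ and $\uu$.
\end{cor}

\begin{proof}
The quantity $H=\sup_t(t-s)^{\theta/2}\|\uu(t)\|_\theta$ is finite by Theorem \ref{apriori}. Applying \eqref{ap} to $(t-s)^{\theta/2}\uu$ and interpolating, we get
\[
H\le c\|\uu\|_\infty+c\sup_t(t-s)^{\alpha/2}\|\uu(t)\|_\alpha\le c\|\uu\|_\infty+c\|\uu\|_\infty^{2/\theta}H^{\alpha/\theta}.
\]
This proves the case $\beta=\theta$. The other cases follow by interpolation.
\end{proof}

\section{Optimal Schauder estimates}\label{s4}

\subsection{The parabolic case}

We call \emph{test data} the $(2d+1)m$ functions obtained by multiplying a vector of the canonical basis of $\R^m$ by $1$, $\sin x_j$ or $\cos x_j$. We say that condition (T) holds if there is $A>0$ with the following property: for every $s\in[0,T)$ and every test datum, problem \eqref{cp} with $\g=0$ has a solution such that $\sup_t\|\uu(t)\|_\theta\le A$. In the autonomous case only $s=0$ has to be checked.

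A strong damping may hide the drift from the solutions. To recover (D), we therefore use the assumption
\begin{equation}\label{Clow}
\langle C(t,x)\eta,\eta\rangle\ge-\kappa q(t,x)|\eta|^2,\qquad(t,x)\in[0,T]\times\Rd,\ \eta\in\R^m,
\end{equation}
which puts no restriction on the skew-symmetric part of $C$.

\begin{pro}\label{nec}
If {\rm(T)} and \eqref{Clow} hold, then {\rm(D)} and {\rm(P)} hold. If {\rm(T)} and {\rm(D)} hold, then {\rm(P)} holds.
\end{pro}

\begin{proof}
Assume (T) and \eqref{Clow}. For each initial time $\sigma$, linear combinations of the solutions in (T) give complex matrix-valued solutions $V_0,V_1,\dots,V_d$ with data $I_m,e^{ix_1}I_m,\dots,e^{ix_d}I_m$. For a characteristic $X=(X^1,\dots,X^d)$ on $[\sigma,\tau]$, set
\[
W_0(X)=M_X(\tau,\sigma),\qquad W_j(X)=e^{iX^j(\sigma)}M_X(\tau,\sigma),\quad j=1,\dots,d .
\]
By \eqref{duh},
\begin{equation}\label{W}
W_j(X)=V_j(\tau,X(\tau))-\int_\sigma^\tau M_X(\tau,r)F_j(r,X(r))\,dr,\qquad j=0,\dots,d,
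\end{equation}
where $\|V_j(\tau)\|_\theta\le c$ and $\|F_j(r)\|_{\alpha,B(x,1)}\le cq(r,x)$.

Let $Y$ be another characteristic on $[\sigma,\tau]$, and set $\gamma=|X(\tau)-Y(\tau)|+\ell_X(\sigma,\tau)$. We claim that, if $\gamma$ is small,
\begin{equation}\label{near}
|X(r)-Y(r)|+|M_X(\tau,r)-M_Y(\tau,r)|\le c\gamma,\qquad r\in[\sigma,\tau].
\end{equation}
Suppose that $|X-Y|\le1$ on $[r,\tau]$. Then $\ell_Y(r,\tau)\le\kappa\gamma$. Formula \eqref{W}, with $r$ as the initial time, gives $|W_j(X)-W_j(Y)|\le c\gamma$ for all $j$. For $j=0$ this is the bound on the second term in \eqref{near}. By \eqref{Clow} we have $|M_X(\tau,r)^{-1}|\le e^{\kappa\gamma}$, and hence $|e^{iX^j(r)}-e^{iY^j(r)}|\le c\gamma$. As $|X(r)-Y(r)|\le1$, it follows that $|X(r)-Y(r)|\le c\gamma$. If $c\gamma\le1/2$, a continuity argument shows that $|X-Y|\le1$ on the whole of $[\sigma,\tau]$. This proves \eqref{near}, and in particular (D1).

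Now let $X_0,\dots,X_3$ be as in (D2), with $\varrho=(|h|^2+\ell)^{1/2}$ small. By \eqref{near}, the integrals in \eqref{W} along these four curves differ by $O(\ell\varrho^\alpha)$. Taylor's formula for $V_j(\tau)$ then gives
\begin{equation}\label{quad}
W_j(X_k)=W_j(X_0)+ka_j+k^2a_j'+O(\varrho^\theta),\qquad|a_j|\le c\varrho,\quad|a_j'|\le c\varrho^2,
\end{equation}
for $k=0,\dots,3$, with $a_j$ and $a_j'$ independent of $k$. The case $j=0$ yields (P). For $j\ge1$ we have
\[
X^j_k(\sigma)-X_0^j(\sigma)=\Xi\big(W_0(X_k),W_j(X_k)\big),\qquad\Xi(W,W'):=\arg\Big(e^{-iX_0^j(\sigma)}\,{\rm Tr}(W^{-1}W')\Big).
\]
On a ball of fixed radius centred at $(W_0(X_0),W_j(X_0))$, the function $\Xi$ has uniformly bounded derivatives up to the third order. By \eqref{quad} and Taylor's formula, $X_k^j(\sigma)$ is a polynomial of degree at most two in $k$, up to $O(\varrho^\theta)$. This is (D2).

Finally, assume (T) and (D). The first term in \eqref{near} is now controlled by \eqref{lip}. The rest of the proof of (P) involves only $j=0$ and does not use \eqref{Clow}.
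\end{proof}

The following theorem is the main result of the paper.

\begin{thm}\label{main}
Assume Hypotheses $\ref{base}$ with $q\equiv1$, and consider the following statements.
\begin{enumerate}[\rm(a)]
\item Conditions {\rm(D)} and {\rm(P)} hold.
\item For all $s\in[0,T)$, $\f\in C_b^{2+\alpha}$ and $\g\in C^{0,\alpha}_b$, problem \eqref{cp} has a unique solution, and \eqref{sch} holds with $c$ independent of $s$, $\f$ and $\g$.
\item Condition {\rm(T)} holds.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, with $c=c(d,m,\alpha,\kappa,K,T)$, and {\rm(b)} implies {\rm(c)}. The three statements are equivalent if the symmetric part of $C$ is bounded, and also if {\rm(D)} holds. If $C\in C^{0,\alpha}_b$, they are all equivalent to {\rm(D)} alone.
\end{thm}

\begin{proof}
Clearly (b) implies (c), and Proposition \ref{nec} leads from (c) to (a) in the cases stated. If $C\in C_b^{0,\alpha}$, then (D) implies (P). Indeed, for small $|h|$ and $\ell$, estimate \eqref{lip} gives
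\begin{equation}\label{PfromD}
|M_{X_k}(\tau,\sigma)-M_{X_0}(\tau,\sigma)|\le\int_\sigma^\tau|C(r,X_k(r))-C(r,X_0(r))|\,dr\le c\ell(|h|+\ell)^\alpha .
\end{equation}
Under (a), uniqueness and \eqref{sch} follow from Theorem \ref{apriori}. It remains to prove existence.

\smallskip
\emph{Step 1: the scheme.} Let $\A_0=\sum Q_{ij}D_{ij}+\sum\widehat B_jD_j$. The convex combinations of $\A_0$ and $\Delta$ have no drift and no potential, so Theorem \ref{apriori} applies to them uniformly. By the method of continuity, starting from the heat equation, problem \eqref{cp} for $\A_0$ is solvable in $\{\uu\in C_b^{0,\theta}:D_t\uu\in C_b^{0,\alpha}\}$.

For large $n$, let $\delta=(T-s)/n$ and $t_i=s+i\delta$. Using the global maps of Proposition \ref{smooth}, we set
\[
\Psi_i=\Psi_{t_i,t_{i-1}},\qquad N_i=(1+K_1\delta^{\theta/2})^{-1}N_{t_i,t_{i-1}},
\]
so that $|N_i|\le1$. We define $\uu_n$ by $\uu_n(s)=\f$ and
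\[
D_t\uu_n=\A_0\uu_n+\g\quad\text{on }[t_{i-1},t_i),\qquad\uu_n(t_i,x)=N_i(x)\,\uu_n(t_i^-,\Psi_i(x)).
\]
For each $n$, $\sup_t\|\uu_n(t)\|_\theta$ is finite.

A \emph{discrete path} is a curve $Y$ which is constant on each $[t_{i-1},t_i)$ and satisfies $Y(t_{i-1})=\Psi_i(Y(t_i))$. We let $M_Y(\tau,\sigma)$ be the product of the matrices $N_i(Y(t_i))$ with $t_i\in(\sigma,\tau]$, later times standing on the left. Then $\uu_n$ satisfies \eqref{duh} along every discrete path.

\smallskip
\emph{Step 2: the discrete paths are regular uniformly in $n$.} We use an induction on the length of the interval, of the kind introduced by Davie \cite{Dav} for rough differential equations. For $\tau-\sigma\le\rho_0^2$, $x\in\Rd$ and a matrix $V$, let
\[
\Theta_{\tau,\sigma}(x,V)=(\Psi_{\tau,\sigma}(x),VN_{\tau,\sigma}(x)),
\]
with $\Theta_{\sigma,\sigma}$ the identity. These maps are Lipschitz continuous on $\{|V|\le K_1\}$, with a constant $K_2\ge1$. Comparing with a true characteristic, and enlarging $K_2$, we also have
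\[
|\Theta_{\tau,\sigma}\circ\Theta_{\tau',\tau}-\Theta_{\tau',\sigma}|\le K_2(\tau'-\sigma)^{\theta/2}\quad\text{on }\{|V|\le1\},
\]
if $\sigma\le\tau\le\tau'\le\sigma+\rho_0^2$.

Consider sequences $z_i=(x_i,V_i)$ such that $|V_i|\le1$ and $z_{i-1}=(\Psi_i(x_i),V_iN_i(x_i))$. We claim that
\begin{equation}\label{sew}
e(i,j):=|z_i-\Theta_{t_j,t_i}(z_j)|\le K_3(t_j-t_i)^{\theta/2}\qquad\text{if }0<t_j-t_i\le\rho_0^2,
\end{equation}
with $K_3$ independent of $n$. For $i=i_0<\dots<i_k=j$, we sum the increments of $l\mapsto\Theta_{t_{i_l},t_i}(z_{i_l})$ and find
\[
e(i,j)\le K_2\sum_{l=1}^ke(i_{l-1},i_l)+kK_2(t_j-t_i)^{\theta/2}.
\]
Since $\theta>2$, we can fix an integer $k_0\ge3$ with $K_2k_0(2/k_0)^{\theta/2}\le1/2$. Let $K_3=2k_0K_2(K_1^2+1)$. If $j-i\le k_0$, then \eqref{sew} follows by taking unit steps, because $e(l-1,l)\le K_1^2\delta^{\theta/2}$. If $j-i>k_0$, we take $k_0$ steps of length at most $2(j-i)/k_0$. By induction on $j-i$, we get $e(i,j)\le(K_3/2+k_0K_2)(t_j-t_i)^{\theta/2}$. This proves \eqref{sew}.

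Now let $\tau-\sigma\le\rho_0^2/4$. If $(\sigma,\tau]$ contains no grid point, then $(Y(\sigma),M_Y(\tau,\sigma))=(Y(\tau),I_m)$. If it contains only $t_i$, this pair equals $(\Psi_i,N_i)(Y(\tau))$. If it contains exactly $t_{i+1},\dots,t_j$, with $j-i\ge2$, then $t_j-t_i\le2(\tau-\sigma)$. In this case, by \eqref{sew}, the pair is within $c(\tau-\sigma)^{\theta/2}$ of $(\Psi_{t_j,t_i},N_{t_j,t_i})(Y(\tau))$.

Hence, after a translation along any discrete path and a parabolic dilation with $\rho=\rho_0/2$, the discrete paths form a regular family with a constant independent of $n$. Thus \eqref{loc} holds for $\uu_n$, with this $\rho$ and with $X$ a discrete path. Here $\sup\mathfrak m$ is finite, so the choice $\eps=1/2$ gives \eqref{ap}. Gronwall's lemma, used as in Theorem \ref{apriori}, shows that $\sup_n\sup_t\|\uu_n(t)\|_\theta<\infty$.

\smallskip
\emph{Step 3: passage to the limit.} Since $b$ and $C$ are continuous and $\theta>2$, we have
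\[
\Psi_i(x)=x+\delta b(t_i,x)+o(\delta),\qquad N_i(x)=I_m+\delta C(t_i,x)+o(\delta),
\]
uniformly in $i$ and locally uniformly in $x$. In the same sense,
\[
\uu_n(t_i,x)-\uu_n(t_i^-,x)=\delta\Big(\sum_jb_jD_j\uu_n+C\uu_n\Big)(t_i^-,x)+o(\delta).
\]
In particular, $|\uu_n(t,x)-\uu_n(t',x)|\le c_r(|t-t'|+\delta)$ for $|x|\le r$. By the Arzel\`a--Ascoli argument and interpolation, a subsequence converges locally uniformly, together with its first and second spatial derivatives, to some $\uu\in C_b^{0,\theta}$. The sums of the jumps converge as Riemann sums, and so
\[
\uu(t,x)=\f(x)+\int_s^t(\A\uu+\g)(\tau,x)\,d\tau .
\]
The integrand is continuous. Therefore $\uu$ is a solution of \eqref{cp}.
\end{proof}

\begin{cor}\label{univ}
Let $b$ be continuous. Suppose that statement {\rm(b)} or {\rm(c)} of Theorem $\ref{main}$ holds for one operator \eqref{op} with drift $b$, with $q\equiv1$ and $C\in C_b^{0,\alpha}$. Then {\rm(b)} holds for every such operator with drift $b$, and for every $m$. Moreover, condition {\rm(D)} with $q\equiv1$ is preserved when a field of class $C^{0,\alpha}_b$ is added to $b$.
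\end{cor}

\begin{proof}
Condition (D) involves only $b$. A bounded H\"older continuous perturbation can be counted either in $b$ or in the matrices $\widehat B_j$.
\end{proof}

For unbounded diffusions, the existence of bounded solutions is a separate question. When the principal part is scalar, it is usually settled by the maximum principle (see \cite{AALT,AFL}). Once it is settled, Theorem \ref{apriori} and Proposition \ref{nec} give the same characterization.

\begin{cor}\label{unb}
Let $q$ and the coefficients be independent of $t$. Assume that, for all $\f\in C_b^\theta$ and $\g\in C_b^{0,\alpha}$, problem \eqref{cp} has a solution with $\|\uu\|_\infty\le c(\|\f\|_\theta+\sup_t\|\g(t)\|_\alpha)$. If {\rm(D)} and {\rm(P)} hold, these solutions satisfy \eqref{sch}. Conversely, if they satisfy \eqref{sch} and either \eqref{Clow} or {\rm(D)} holds, then both {\rm(D)} and {\rm(P)} hold.
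\end{cor}

\subsection{The elliptic case}

\begin{thm}\label{ell}
Let $\A$ be autonomous, let $q\equiv1$, and assume {\rm(D)} and {\rm(P)}. There is $\omega\in\R$ such that, for all $\lambda>\omega$ and $\f\in C^\alpha_b$, the system $\lambda\uu-\A\uu=\f$ has a unique solution $\uu\in C_b^{2+\alpha}$. Moreover, $\|\uu\|_{2+\alpha}\le c_\lambda\|\f\|_\alpha$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the homogeneous problem defines a semigroup $\bm T(t)$ on $C_b^\theta$, with norm at most $ce^{\omega t}$ for some $\omega$. Let $\lambda>\omega$. A solution of $\lambda\uu=\A\uu$ satisfies $\uu=e^{-\lambda t}\bm T(t)\uu$ for all $t>0$, so it vanishes.

Let $\vv$ solve $D_t\vv=(\A-\lambda)\vv+\f$ with $\vv(0)=0$. Then $\|\vv(r)\|_\theta\le c_\lambda\|\f\|_\alpha$ for $r\le T$. By uniqueness, $\vv(t+r)-\vv(t)=e^{-\lambda t}\bm T(t)\vv(r)$. Hence $\vv(t)$ converges in $C_b^\theta$, as $t\to\infty$, to a function $\uu$ which satisfies the required estimate. Integrating the equation over $(t,t+1)$ and letting $t\to\infty$, we get $\lambda\uu-\A\uu=\f$.
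\end{proof}

\section{Examples}\label{s5}

In this section $b$ and $C$ are autonomous and $q\equiv1$. Conditions (D) and (P) for $q\equiv1$ imply the same conditions for every $q\ge1$. Note that (D) holds if $\Phi_t$ is globally defined and its derivatives of orders one to three are bounded, uniformly in $t\in[0,T]$.

\begin{exa}[H\"older continuous coefficients]
Let the $\alpha$-H\"older seminorms of $b$ and $C$ on unit balls be bounded. For small $|h|$ and $\ell$, the curves in Definition \ref{DP} satisfy $|X_k-X_0|\le c(|h|+\ell)$. Hence $X_k(\sigma)-X_0(\sigma)=kh+O(\ell(|h|+\ell)^\alpha)$, which gives (D). Condition (P) follows as in \eqref{PfromD}. Thus, under the assumptions of \cite{KP} on the drift and the potential, \eqref{sch} holds for systems coupled up to the second order.
\end{exa}

\begin{exa}[Anisotropic dissipation]\label{aniso}
Let $b\in C^3(\Rd)$. Assume that, for some $\omega\ge0$, the matrix $S=\omega I_d-\frac12(Db+Db^*)$ is nonnegative and
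\begin{equation}\label{self}
|\langle\partial^\gamma S(x)\xi,\xi\rangle|\le c\langle S(x)\xi,\xi\rangle,\qquad|\gamma|=1,2,\quad x,\xi\in\Rd .
\end{equation}
We show that (D) holds. The flow exists for all $t\ge0$, because $S\ge0$. Write $|v|_S^2=\langle Sv,v\rangle$. By \eqref{self} and the identity $D_{ij}b_k=D_kS_{ij}-D_iS_{jk}-D_jS_{ik}$,
\[
|\langle D^kb[v_1,\dots,v_k],v_0\rangle|\le c\sum_{0\le i<j\le k}|v_i|_S|v_j|_S\prod_{l\ne i,j}|v_l|,\qquad k=2,3.
\]
Let $\xi_k=\partial_e^k\Phi_t(x)$, where $|e|=1$. Then
\[
\xi_1'=Db\,\xi_1,\quad\xi_2'=Db\,\xi_2+D^2b[\xi_1,\xi_1],\quad\xi_3'=Db\,\xi_3+3D^2b[\xi_1,\xi_2]+D^3b[\xi_1,\xi_1,\xi_1].
\]
If the $\xi_j$ with $j<k$ are bounded, Young's inequality gives
\[
(|\xi_k|^2)'+|\xi_k|_S^2\le c\Big(1+\sum_{j<k}|\xi_j|_S^2\Big)(1+|\xi_k|^2).
\]
By Gronwall's lemma and induction, $\sup_{[0,T]}|\xi_k|+\int_0^T|\xi_k|_S^2dt\le c$ for $k=1,2,3$. This proves (D).

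Condition \eqref{self} is satisfied by
\[
b(x)=A_0x-\sum_{l=1}^np_l(\langle a_l,x\rangle)a_l ,
\]
for any matrix $A_0$, any vectors $a_l$, and any polynomials $p_l$ of odd degree with positive leading coefficient. Indeed, $S\ge\sum_l(1+|p_l'|)a_l\otimes a_l$ for large $\omega$, and $|p_l''|+|p_l'''|\le c(1+|p_l'|)$. This class contains the FitzHugh--Nagumo drift and the drifts of finite Allen--Cahn lattices. When the potential is bounded, the hypotheses of the Schauder theorems in \cite{AFL} exclude even $b(x)=(-x_1^3,-x_2^3)$, since $|D^2b|$ is unbounded on the axes, where the largest eigenvalue of $Db$ is zero.

Suppose in addition that $C\in C^3(\Rd)$ and that, for some continuous $v\ge0$, we have $\langle C\eta,\eta\rangle\le-v|\eta|^2$ and $|D^kC|\le c(1+v)$ for $k=1,2,3$. Then (P) holds. Indeed, we have to bound three spatial derivatives of the solution of $D_tM=M\,C(\Phi_t(x))$, $M(0)=I_m$. They are sums of at most threefold iterated integrals, and these are bounded by $c(1+V)^3e^{-V}$, where $V=\int_0^tv(\Phi_r(x))dr$.
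\end{exa}

\begin{exa}[Dissipativity is not necessary]
Let $d=1$ and $b(x)=-x^3(2+\sin x)$, so that $b'$ is unbounded from above. Since $|\Phi_t(x)|\le|x|$, the derivatives of the flow are bounded for $|x|\le1$ and $t\le T$. For $|x|\ge1$ we have
\[
\Phi_t'(x)=\frac{b(\Phi_t(x))}{b(x)},\qquad\Phi_t''(x)=\Phi_t'(x)\,\frac{b'(\Phi_t(x))-b'(x)}{b(x)} .
\]
Moreover, $|b^{(k)}(y)|\le c|b(x)|$ if $|y|\le|x|$ and $k\le2$. These formulas, and one more differentiation, show that $\Phi_t'$, $\Phi_t''$ and $\Phi_t'''$ are bounded. So (D) holds.
\end{exa}

\begin{exa}[Dissipativity is not sufficient]
Let $d=2$ and $b=-\nabla P$, where
\[
P(x,y)=x^8+x^4y^2+y^4 .
\]
This polynomial is convex, because the diagonal entries of $D^2P$ are nonnegative and $\det D^2P=112x^{10}+632x^6y^2+144x^2y^4$. Along a trajectory with $0<x(0)\le1$ and $y(0)=y_0>0$, we have $0<x\le1$ and
\[
(x^{-2})'=16x^4+8y^2,\qquad(y^{-2})'=4x^4y^{-2}+8 .
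\]
Hence $y_0^{-2}+8\tau\le y(\tau)^{-2}\le e^{4\tau}(y_0^{-2}+8\tau)$. It follows that, as $t\to0$ and uniformly in the initial point,
\[
x(t)^{-2}=x(0)^{-2}+(1+O(t))\log(1+8ty_0^2)+O(t).
\]
For small $r>0$, take $t=r^2$ and $h=(r,0)$, and choose $y_0$ so that $\log(1+8ty_0^2)=r^{-2}$. For $k=0,\dots,3$, the first component of $\Phi_t(kr,y_0)$ is then $rk(1+k^2)^{-1/2}+O(r^3)$. So the first component of $\Delta_h^3\Phi_t(0,y_0)$ equals
\[
\Big(\frac3{\sqrt{10}}-\frac6{\sqrt5}+\frac3{\sqrt2}\Big)r+O(r^3),
\]
and the constant in brackets is positive. Thus (D2) fails. By Theorem \ref{main}, for every $\alpha\in(0,1)$ the estimate \eqref{sch} fails for $\Delta-\langle\nabla P,\nabla\rangle$. It also fails for every strongly parabolic system with this drift whose other coefficients belong to $C_b^\alpha$.
\end{exa}

\appendix
\section{A kernel estimate}

\begin{lem}\label{ker}
Let $\Sigma$ be a symmetric positive definite $d\times d$ matrix and let $\gamma\ge1$. Let $U$ be an entire function on $\mathbb C^d$, with values in the $m\times m$ matrices, such that
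\[
|U(\xi+i\eta)|\le\exp\big(-\gamma^{-1}\langle\Sigma\xi,\xi\rangle+\gamma\langle\Sigma\eta,\eta\rangle\big),\qquad\xi,\eta\in\Rd .
\]
Then $U(\xi)=\int_{\Rd}e^{-i\langle\xi,z\rangle}k(z)dz$ for a smooth, exponentially decaying $k$. For all $\beta\in[0,3]$ and $v\in\Rd$,
\[
\int_{\Rd}|k(z)||z|^\beta dz\le c|\Sigma|^{\beta/2},\qquad\int_{\Rd}|\partial_vk(z)||z|^\beta dz\le c|\Sigma^{-1/2}v|\,|\Sigma|^{\beta/2},
\]
where $c$ depends only on $d$, $m$ and $\gamma$.
\end{lem}

\begin{proof}
Let $k_0$ be the inverse Fourier transform of $U(\Sigma^{-1/2}\,\cdot)$. Moving the domain of integration to $\Rd+iz/|z|$, we find $|k_0(z)|+|Dk_0(z)|\le ce^{-|z|}$. Since $k(z)=(\det\Sigma)^{-1/2}k_0(\Sigma^{-1/2}z)$, the estimates follow by a change of variables.
\end{proof}

\end{document}
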